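\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{BasicExample}{Basic Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GC}{\mathbb G}
\newcommand{\KC}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
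\newcommand{\cX}{\mathcal X}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\wO}{\widetilde\Omega}
\newcommand{\wXi}{\widetilde\Xi}
\newcommand{\hPhi}{\widehat\Phi}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Maximal extensions of orbit maps]{Maximal extensions of orbit maps over real and complex crowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/K$ be a real bounded symmetric domain with split complexification $G_c/L_c$. \'Olafsson and Stanton extended the orbit maps of $K$-finite vectors analytically over the Matsuki crown. We determine how far such maps extend. For a Banach representation in which no simple factor of $G$ has a nonzero finite dimensional invariant subspace, an equivariant, $L_c$-finite, analytic extension exists over an invariant domain if and only if $G$ acts properly on it. The Matsuki crown is the intersection of two maximal domains of this kind, and it is the exact domain of split-holomorphic extension. For every noncompact simple linear group we also find the largest invariant domain of holomorphy of each nonzero $K$-finite matrix coefficient of each irreducible admissible representation. This solves a problem of Kr\"otz.
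\end{abstract}

\keywords{Real bounded symmetric domains, crown, proper actions, Banach representations, matrix coefficients}
\subjclass[2020]{Primary 22E46, 32M15; Secondary 53C35}
\maketitle

\section*{Introduction}

\noindent
Harish-Chandra proved that the orbit map $g\mapsto\pi(g)v$ of a $K$-finite vector in an irreducible admissible representation is real analytic. Kr\"otz and Stanton \cite{KS1,KS2} found that all these maps continue holomorphically over one domain, the crown $\Xi\subset\GC/\KC$ of Akhiezer and Gindikin \cite{AG}. When $G/K$ is a real bounded symmetric domain it also has a split complexification $G_c/L_c$, which contains the crown $\Xi_M$ of Matsuki \cite{Ma1}; see \cite{MNO} for its role in causal geometry. In this paper we ask, in both settings, exactly where the continuation stops. We describe the answers here and leave the precise definitions to the text. A \emph{domain} $\Omega$ is a connected, open, $G$-invariant neighborhood of $G/K$, and $\wO$ is its preimage in the group.

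For irreducible Banach representations, \'Olafsson and Stanton \cite[\S7]{OS} proved that
\begin{equation}\tag{a}
g\mapsto\pi(g)v\ \text{ extends analytically to }(\wXi_M)_0\subset G_c .
\end{equation}
A real analytic extension is not unique, so one has to say what is required of it. We shall see that a $G$-equivariant one exists even on all of $G_c$. The domain matters once the extension is also required to be finite under right translation by $L_c$, as a holomorphic extension is under $\KC$. We use the word \emph{extension} in this stronger sense. There are two domains $\Xi^+$ and $\Xi^-$, strictly larger than $\Xi_M=\Xi^+\cap\Xi^-$, such that for infinite dimensional irreducible admissible $\pi$ and $v\ne0$
\begin{equation}\tag{a$'$}
v\ \text{ extends over }\Xi^\pm\text{, and over no domain }\Omega\supsetneq\Xi^\pm .
\end{equation}
Moreover $v$ has a split-holomorphic extension over $\Omega$ if and only if $\Omega\subset\Xi_M$. This is Theorem \ref{th:split}.

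For nontrivial irreducible unitary representations of simple groups, Kr\"otz and Opdam \cite[Thm.~4.3]{KO} showed that
\begin{equation}\tag{b}
v\ \text{ extends holomorphically over }\Omega\ \Longrightarrow\ G\text{ acts properly on }\Omega .
\end{equation}
This rests on the decay of matrix coefficients, which fails for general Banach representations. Our main result in the real case, Theorem \ref{th:main}, needs neither holomorphy nor boundedness, and it includes the converse:
\begin{equation}\tag{b$'$}
v\ \text{ extends over }\Omega\ \Longleftrightarrow\ G\text{ acts properly on }\Omega .
\end{equation}
Here $v\neq 0$ is any $K$-finite analytic vector of any Banach representation in which no simple factor of $G$ has a nonzero finite dimensional invariant subspace. This covers all infinite dimensional irreducible admissible representations, except those of $\so(1,p)\times\so(1,q)$ that are finite dimensional in one factor. For these we prove that properness is sufficient, but only that properness along the other factor is necessary.

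Let now $G$ be any noncompact simple linear group. Kr\"otz \cite[Thm.~5.1]{Kr} proved that for irreducible unitary $\pi$
\begin{equation}\tag{c}
g\mapsto\pi(g)v\ \text{ extends holomorphically to }\wO\ \Longleftrightarrow\ \Omega\subset\Xi_\pi .
\end{equation}
Here $\Xi_\pi$ is $\GC/\KC$ for finite dimensional $\pi$, it is $\Xi^+$ or $\Xi^-$ for the other highest or lowest weight representations, and it is $\Xi$ in all remaining cases. He posed the problem of proving (c) for all irreducible admissible Banach representations \cite[Problem 5.3]{Kr}. Liu and Parthasarathy \cite{LP} treated uniformly bounded representations on uniformly convex, uniformly smooth spaces, assuming for Hermitian $G$ that $\pi$ has a highest or lowest weight. We solve the problem in Theorem \ref{th:complex}, in a stronger form. For every irreducible admissible $\pi$ and every single nonzero $K$-finite matrix coefficient $m$,
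\begin{equation}\tag{c$'$}
m\ \text{ extends holomorphically to }\wO\ \Longleftrightarrow\ \Omega\subset\Xi_\pi .
\end{equation}
For spherical functions with imaginary parameter the maximality of $\Xi$ is \cite[Thm.~5.1]{KOS}. Continuation to domains that are not $G$-invariant is a different question, for which see \cite{GK}.

The paper is arranged as follows. In \S1 we recall the structure theory and introduce $\Xi^\pm$. In \S2 we show that a failure of properness is always caused by one hyperbolic one-parameter group. We also count the maximal domains of proper action containing $\Xi_M$: there are two in rank one and a continuum in higher rank. The two lemmas of \S3 replace the decay of matrix coefficients. We prove (a$'$) and (b$'$) in \S4, and (c$'$) in \S5.

\section{The Matsuki Crown and Its Enlargements}

\subsection{Notation}\hfill

We use the setting of \cite[\S2]{OS}. Thus $\fg_c=\fn_-\oplus\fl_c\oplus\fn_+$ is a real simple Lie algebra, graded by the eigenvalues $-1,0,1$ of $\ad H_0$. Let $\theta$ be a Cartan involution with $\theta H_0=-H_0$, and write $\fg_c=\fk_c\oplus\fs_c$ for the Cartan decomposition. The involution $\tau=\theta\circ e^{\pi i\ad H_0}$ gives $\fg_c=\fg\oplus\fq_c$, where
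\[
\fg=\fk\oplus\fp,\qquad \fk=\fl_c\cap\fk_c,\qquad \fp=\{Z-\theta Z\mid Z\in\fn_+\}.
\]
The group $G_c$ is connected with simply connected complexification, and we realize it as a closed subgroup of some $\SL(d,\R)$. Let $G$, $K$, $K_c$, $N_\pm$ be the analytic subgroups. Put $L_c=Z_{G_c}(H_0)$ and $Q_\pm=L_cN_\pm$. Then $G\cap Q_\pm=K$.

The space $\cX=G_c/L_c$, with base point $x_o$, is open in $G_c/Q_-\times G_c/Q_+$. We identify $\fn_\pm$ with the open cell $\exp(\fn_\pm)Q_\mp$ of $G_c/Q_\mp$. A \emph{domain} is a connected, open, $G$-invariant set $\Omega\subset\cX$ containing $x_o$, and $\wO$ denotes its preimage in $G_c$. We call $\Omega$ \emph{proper} if $G$ acts properly on it.

In the \emph{group case} $G$ is Hermitian, $G_c=\GC$ and $L_c=\KC$. We exclude throughout the case $\fg_c=\lsl(2,\R)$, in which $G$ is abelian. By the classification in \cite[Appendix A]{OS}, either $[\fg,\fg]$ is simple and noncompact, or $\fg\cong\so(1,p)\times\so(1,q)$ with $p,q\ge2$.

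\subsection{Structure theory}\hfill

Let $r$ be the rank of $G/K$. We need the following facts from \cite[\S\S1.2, 2.2, 2.3]{OS}. There are $E_j\in\fn_+$, $1\le j\le r$, such that $E_j$, $F_j=-\theta E_j$, $H_j=[E_j,F_j]$ are mutually commuting $\lsl(2)$-triples. The elements $X_j=E_j+F_j$ form a basis of a maximal abelian subspace $\fa\subset\fp$. Moore's theorem gives
\begin{equation}\label{eq:moore}
\Big\|\ad\sum t_jX_j\Big\|=2\max|t_j|\quad\text{on }\fg_c .
\end{equation}
The lines $\R X_j$ are conjugate under $K$. An ideal that commutes with one of them therefore commutes with $\fa$, so
\begin{equation}\label{eq:ideal}
[X_j,\fg_1]\ne0\quad\text{for all $j$ and all simple ideals }\fg_1\subset\fg .
\end{equation}

\begin{BasicExample} $\SU(1,1)$\hfill

Let $G=\SU(1,1)$ and $G_c=\SL(2,\C)$, and let $e,f,h$ be the standard basis of $\lsl(2,\C)$. The embedding of $\cX$ in $\mathbb P^1\times\mathbb P^1$ is
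\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}x_o\longmapsto(z,w)=(b/d,\ c/a).
\]
In particular $\exp(\vartheta(e-f))x_o=(\tan\vartheta,-\tan\vartheta)$. Matrix multiplication gives
\[
\exp t(e+f)=\exp(\tanh t\cdot e)\,\exp(-\log\cosh t\cdot h)\,\exp(\tanh t\cdot f).
\]
\end{BasicExample}

In general, for $t\in\R^r$ put $a_t=\exp\sum t_jX_j$ and
\[
E(t)=\sum\tanh t_j\,E_j,\quad F(t)=\sum\tanh t_j\,F_j,\quad c_t=\exp\sum\log\cosh t_j\,H_j .
\]
Then $c_t\in L_c$ and $a_t=\exp(E(t))\,c_t^{-1}\exp(F(t))$. Hence, for $W\in\fn_-$,
\begin{equation}\label{eq:flow}
a_t^{-1}\exp(E(t))\exp(W)\,x_o=\exp\big(-F(t)+\Ad(c_t)W\big)\,x_o .
\end{equation}
Since $[F_j,\fn_-]=0$, the eigenvalues of $\ad H_j$ on $\fn_-$ are $\le0$. So $\Ad(c_t)W$ is bounded in $t$.

The map $Z\mapsto Z-\theta Z$ is a $K$-isomorphism $\fn_\pm\to\fp$. Every element of $\fn_+$ is thus $K$-conjugate to some $\sum s_jE_j$. By \eqref{eq:moore} the norm $|Z|=\frac12\|\ad(Z-\theta Z)\|$ takes the value $\max|s_j|$ there. Let $\cD_\pm\subset\fn_\pm$ be the open unit ball. By $G=KAK$ it is the $G$-orbit of $0$ in $G_c/Q_\mp$, a bounded realization of $G/K$.

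\subsection{The domains $\Xi^\pm$}\hfill

Define
\[
\Xi^\pm=GN_\pm x_o\cong G\times_K\fn_\pm .
\]
In the group case these are the domains of \cite{KO,Kr}. The set $\Xi^\pm$ is the preimage of $\cD_\mp\cong G/K$ under $\cX\to G_c/Q_\pm$. It is therefore a proper domain, and it is the interior of its closure. The involution $\tau$ fixes $G$ and exchanges $\Xi^+$ with $\Xi^-$.

The Matsuki crown is $\Xi_M=G\exp(\omega_M)x_o$. Here $\ft$ is maximal abelian in $\fk_c\cap\fq_c$, and $\omega_M$ is the set of $Y\in\ft$ with $|\alpha(Y)|<\pi/2$ for all weights $\alpha$ of $\ft$ in $\fs_c^\C$. The next statement is the real form of the product description of Hermitian crowns in \cite{KS2}.

\begin{proposition}\label{pr:crown}
$\Xi_M=\cD_+\times\cD_-=\Xi^+\cap\Xi^-=G\exp(\cD_\pm)x_o$.
\end{proposition}

\begin{proof}
The automorphism $e^{\frac{\pi i}2\ad H_0}$ maps $\fp$ onto $i(\fk_c\cap\fq_c)$ and $X_j$ to $i(E_j-F_j)$. So we may take $\ft=\bigoplus\R(E_j-F_j)$. For $Y=\sum\vartheta_j(E_j-F_j)$, the operator $\ad Y$ has eigenvalues $\pm2i\vartheta_j$ on $\C H_j+\C X_j\subset\fs_c^\C$. Together with \eqref{eq:moore} this shows that $\omega_M$ is the cube $\max|\vartheta_j|<\pi/4$.

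By the Basic Example, $\exp(Y)x_o=(a_t\cdot0,\,a_t^{-1}\cdot0)$, where $\tanh t_j=\tan\vartheta_j$. Every pair of points of $G/K$ is $G$-conjugate to some $(a_tK,a_t^{-1}K)$. Thus $\Xi_M=\cD_+\times\cD_-$, and the other equalities follow.
\end{proof}

Two continuations of one germ need not agree on a disconnected intersection. The following lemma takes care of this. Its proof applies equally to domains in $\GC/\KC$ for any simple $G$. Both spaces are orbits of algebraic representations, so they are semialgebraic manifolds.

\begin{lemma}\label{le:glue}
Let $\Omega\not\subset\Omega'$ be domains, where $\Omega'$ is semialgebraic and is the interior of its closure. Then there is a domain $\Omega_1\subset\Omega$ such that $\Omega_1\not\subset\Omega'$ and $\Omega_1\cap\Omega'$ is connected.
\end{lemma}

\begin{proof}
Outside a closed semialgebraic set $S\subset\partial\Omega'$ of codimension $\ge2$ in $\cX$, the boundary $\partial\Omega'$ is a smooth hypersurface. The set $\Omega\setminus S$ is connected and contains a point outside $\overline{\Omega'}$. Join $x_o$ to this point in $\Omega\setminus S$, and let $p$ be the first point of the path on $\partial\Omega'$.

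Choose a ball $B\subset\Omega\setminus S$ about $p$ which $\partial\Omega'$ cuts into two halves. One half lies in the component $\Omega_0$ of $\Omega\cap\Omega'$ containing $x_o$. The other misses $\Omega'$, since $p$ is not interior to $\overline{\Omega'}$. As $G$ is connected, $\Omega_0$ is $G$-invariant. Hence $\Omega_1=\Omega_0\cup GB$ satisfies $\Omega_1\cap\Omega'=\Omega_0$.
\end{proof}

\section{Domains of Proper Action}

\subsection{A criterion}\hfill

For $H\in\fa$ let $\fn_H^\pm\subset\fg_c$ be the sum of the positive, resp.\ negative, eigenspaces of $\ad H$, and let $N_H^\pm=\exp\fn_H^\pm$. For $t>0$ write $t^H=\exp(\log t\cdot H)$. Then $N_H^+$ consists of the $u\in G_c$ with $t^Hut^{-H}\to1$ as $t\to0$, and $N_H^-=N_{-H}^+$.

A \emph{saddle} of a domain $\Omega$ is a pair $(H,z)$, with $0\ne H\in\bigoplus\Z X_j$ and $z\in G_c$, such that
\[
H':=\Ad(z^{-1})H\in\fl_c,\qquad \wO\cap N_H^+z\ne\emptyset,\qquad\wO\cap N_H^-z\ne\emptyset .
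\]
So the flow of $H$ fixes $zx_o$, and $\Omega$ meets both the stable and the unstable manifold of this point. For $u_\pm\in N_H^\pm$ and $m\in Z_{G_c}(H)$ consider the curves
\begin{equation}\label{eq:curves}
x(t)=(t^Hu_+t^{-H})\,m\,u_-z,\qquad y(t)=u_+m\,(t^{-H}u_-t^H)\,z .
\end{equation}
Since $\ad H$ has integer eigenvalues, they are polynomial in $t$. They satisfy
\begin{equation}\label{eq:relation}
x(0)=mu_-z,\qquad y(0)=u_+mz,\qquad x(t)=t^H\,y(t)\,t^{-H'}\quad(t>0).
\end{equation}
Taking $m=1$ and $u_\pm z\in\wO$, we see that a domain with a saddle is not proper.

The converse is a statement of Hilbert--Mumford type. For a simple ideal $\fg_1\subset\fg$, call $\Omega$ \emph{$\fg_1$-proper} if $\{\Ad(g)|_{\fg_1}\mid gC\cap C\ne\emptyset\}$ is bounded for every compact $C\subset\Omega$.

\begin{proposition}\label{pr:saddle}
Let $\Omega$ be a domain.
\begin{enumerate}
\item If $\Omega$ is not $\fg_1$-proper, it has a saddle $(H,z)$ with $[H,\fg_1]\ne0$.
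\item If $\Omega$ is not proper, it has a saddle $(H,z)$ with $[H,\fg]\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases there are sequences $x_n$, $y_n$ converging in $\wO$ with $y_n=g_nx_nl_n$, where $l_n\in L_c$ and $g_n\to\infty$ in $G$. In case (1) we choose them with $\|\Ad(g_n)|_{\fg_1}\|\to\infty$. We pass to subsequences freely. We may also multiply $x_n$ and $y_n$ by convergent sequences in $G$ on the left and in $L_c$ on the right.

Let $\fa_c\ni H_0$ be maximal abelian in $\fs_c$. It lies in $\fl_c$. By the Cartan decompositions of $G$ and $L_c$ we may assume that
\[
y_n=\exp(S_n)\,x_n\exp(-S_n'),\qquad S_n\in\fa,\quad S_n'\in\fa_c .
\]
Multiplication by elements of a compact set changes the Cartan projection of $G_c$ by a bounded amount \cite[Prop.~5.1]{Be}. As the Weyl group is finite, there is $k\in K_c$ with $\Ad(k^{-1})\fa\subset\fa_c$ such that $S_n'-\Ad(k^{-1})S_n$ converges. We absorb this difference in $y_n$. Then $\xi_n=x_nk^{-1}$ and $\eta_n=y_nk^{-1}$ satisfy
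\[
\eta_n=\exp(S_n)\,\xi_n\exp(-S_n).
\]

Let $\Lambda$ be the set of weights of $\ad\fa$ on the space of $d\times d$ matrices. We may assume that $\Lambda=\Lambda_-\cup\Lambda_0\cup\Lambda_+$ according as $\lambda(S_n)$ tends to $-\infty$, to a finite limit, or to $+\infty$. The component of $S_n$ in a complement of $\bigcap_{\Lambda_0}\ker\lambda$ converges. After absorbing it in $y_n$ we have $\lambda(S_n)=0$ for $\lambda\in\Lambda_0$. The conditions
\[
\lambda(H)=0\quad(\lambda\in\Lambda_0),\qquad \pm\lambda(H)>0\quad(\lambda\in\Lambda_\pm)
\]
have integer coefficients in the basis $X_j$, and $S_n$ satisfies them for large $n$. So they have a solution $H\in\bigoplus\Z X_j$. We have $H\ne0$ because $S_n$ is unbounded. In case (1) some root of $\fg_1$ lies in $\Lambda_+$, so $[H,\fg_1]\ne0$.

Let $\xi,\eta$ be the limits of $\xi_n,\eta_n$. The weight components satisfy $(\eta_n)_\lambda=e^{\lambda(S_n)}(\xi_n)_\lambda$. Hence $\xi_\lambda=0$ on $\Lambda_+$, $\eta_\lambda=0$ on $\Lambda_-$, and $\xi_\lambda=\eta_\lambda$ on $\Lambda_0$. Therefore
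\[
m=\lim_{t\to0}t^{-H}\xi\, t^{H}=\lim_{t\to0}t^H\eta\, t^{-H}
\]
exists, lies in $G_c$, and commutes with $H$. It follows that $\xi\in N_H^-m$ and $\eta\in N_H^+m$. So $(H,z)$ with $z=mk$ is a saddle. This proves (1).

It remains to treat (2) when $H$ is central in $\fg$. The sum of the eigenspaces of $\ad H$ with nonzero eigenvalue is then a $\fg$-stable subspace $\fq'\subset\fq_c$. It generates the subalgebra $\fq'+[\fq',\fq']$, which is normalized by $\ker\ad H$ and so is an ideal of $\fg_c$. Thus $\fq'=\fq_c$, and the centralizer of $H$ in $\fg_c$ is $\fg$.

The hyperbolic element $\Ad(z)H_0$ commutes with $H$, so it lies in $\fg$. Choose $g\in G$ with $\Ad(gz)H_0\in\fa$. Since $G$ normalizes $N_H^\pm$, the pair $(H,gz)$ is again a saddle, and now $\Ad(gz)^{-1}\fa\subset\fl_c$. For large $n$ we have $N_H^\pm\subset N_{nH+X_1}^\pm$. Hence $(nH+X_1,gz)$ is a saddle, and $nH+X_1$ is not central by \eqref{eq:ideal}.
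\end{proof}

\subsection{Maximal domains}\hfill

\begin{theorem}\label{th:maximal}
The following hold.
\begin{enumerate}
\item A domain that strictly contains $\Xi^+$ or $\Xi^-$ is not $\fg_1$-proper for any simple ideal $\fg_1$. In particular $\Xi^\pm$ are maximal proper domains.
\item If $r=1$, every proper domain containing $\Xi_M$ lies in $\Xi^+$ or in $\Xi^-$.
\item If $r\ge2$, there is a continuum of maximal proper domains containing $\Xi_M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\Omega\supsetneq\Xi^-$. Being connected, $\Omega$ contains a boundary point $\exp(Z)\exp(W)x_o$ of $\Xi^-$, where $Z\in\partial\cD_+$ and $W\in\fn_-$. After applying an element of $K$ and a small perturbation, we have $Z=\sum s_jE_j$ with $|s_i|=1$ for exactly one $i$. Fix $t_j$ with $\tanh t_j=s_j$ for $j\ne i$, and let $\tanh t_i\to s_i$. Then $\exp(E(t))\exp(W)x_o$ converges in $\Omega$. By \eqref{eq:flow} its translate by $a_t^{-1}$ stays in a compact subset of $\Xi^-$. By \eqref{eq:ideal}, $\Ad(a_t)|_{\fg_1}$ is unbounded. The case of $\Xi^+$ follows by applying $\tau$.

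(2) Here $K$ is transitive on the spheres $\partial\cD_\pm$. So $\cO_+=\partial\cD_+\times\cD_-$ and $\cO_-=\cD_+\times\partial\cD_-$ are $G$-orbits, and their union is dense in $\partial\Xi_M$. A proper domain $\Omega\supsetneq\Xi_M$ contains one of them, say $\cO_-$.

The operator $\ad H_1$ has no kernel on $\fn_-$. Indeed, an element $W$ of the kernel commutes with $E_1$ and $F_1$. Then $W-\theta W$ commutes with $X_1$ and so lies in $\R X_1$, which forces $W=0$.

If $\Omega\not\subset\Xi^-$, then $\Omega$ contains a point $\exp(E_1)\exp(W)x_o$. As $t\to\infty$, the right side of \eqref{eq:flow} tends to $\exp(-F_1)x_o\in\cO_-$. This contradicts properness.

(3) Let $\|\cdot\|$ be the Euclidean norm on $\fg_c$ defined by $\theta$ and the Killing form. The formula $\nu_\pm(g\exp(Z)x_o)=\|Z\|$, for $Z\in\fn_\pm$, defines a continuous invariant function on $\Xi^\pm$. By \eqref{eq:flow} with $W=0$ we have $\nu_+=\nu_-$ on $\Xi_M$. For $\|E_1\|<c<\|E_1+E_2\|$ put
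\[
\Omega_c=\Xi_M\cup\{x\in\Xi^+\mid\nu_+(x)<c\}\cup\{x\in\Xi^-\mid\nu_-(x)>c\}.
\]
The last two sets are connected and meet $\Xi_M$, so $\Omega_c$ is a domain.

Suppose that $x_n\to x$ and $g_nx_n\to y$ in $\Omega_c$ with $g_n\to\infty$. Since $\Xi^\pm$ are proper, we have $x\in\Xi^+\setminus\Xi_M$ and $y\in\Xi^-\setminus\Xi_M$, up to order. Then $x_n\in\Xi^+\cap\Xi^-$ for large $n$, so $\nu_+(x)=\nu_-(y)$. This contradicts $\nu_+(x)<c<\nu_-(y)$. Thus $\Omega_c$ is proper. By Zorn's lemma it lies in a maximal proper domain.

For $c<c'$ choose $0<s<1$ with $c<\|E_1+sE_2\|<c'$. Then $\exp(E_1+sE_2)x_o\in\Omega_{c'}$ and $\exp(-F_1-sF_2)x_o\in\Omega_c$. By \eqref{eq:flow} no proper domain contains both points. So different values of $c$ give different maximal domains.
\end{proof}

\begin{remark}
In the group case, a remark in \cite[\S4.2]{Kr} states that every proper domain lies in $\Xi^+$ or $\Xi^-$. It is neither proved nor used there. The domains $\Omega_c$ show that it fails for $r\ge2$.
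\end{remark}

\section{Finite Vectors for Hyperbolic Elements}

\noindent
All Banach spaces are complex and all representations are strongly continuous. In particular, a one-parameter group $U$ satisfies $\|U(s)\|\le Ce^{N|s|}$ for some $C$ and $N$.

\begin{lemma}\label{le:periodic}
Let $U$ be a one-parameter group on a Banach space $B$. Let $u,w$ be $B$-valued functions, analytic near $0\in\R$, such that
\[
w(t)=U(\log t)\,u(t)\qquad\text{for small }t>0 .
\]
Then for small $t>0$ the $U$-orbit of $u(t)$ spans a finite dimensional space.
\end{lemma}

\begin{proof}
Choose $\delta$ such that $u$ and $w$ are holomorphic for $|t|<\delta$ and the hypothesis holds on $(0,\delta)$. For $\varepsilon>0$ define
\[
R(\zeta)=\frac1{\sqrt{\pi\varepsilon}}\int_\R e^{-(s-\zeta)^2/\varepsilon}\,U(s)\,ds\qquad(\zeta\in\C).
\]
This is an entire operator valued function, and $U(s)R(\zeta)=R(\zeta)U(s)=R(\zeta+s)$ for real $s$. On the strip $0\le\operatorname{Im}\zeta\le2\pi$ we have $\|R(\zeta)\|\le C_\varepsilon e^{N|\operatorname{Re}\zeta|}$.

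The identity
\[
R(0)\,w(e^\zeta)=R(\zeta)\,u(e^\zeta)
\]
holds for real $\zeta<\log\delta$, hence for $\operatorname{Re}\zeta<\log\delta$. Its left side has period $2\pi i$. For $0<t<\delta$ we obtain
\[
R(\log t+2\pi i)\,u(t)=R(\log t)\,u(t).
\]
Applying all $U(s)$, we see that the entire function $\zeta\mapsto R(\zeta)u(t)$ has period $2\pi i$. By the growth estimate it has the form $\sum_{j\in\Z,\,|j|\le N}e^{j\zeta}b_j$ with $b_j\in B$.

As $\varepsilon\to0$ we have $R(s)u(t)\to U(s)u(t)$ for real $s$. The $b_j$ are fixed linear combinations of the values at finitely many real points, so they converge. Hence $s\mapsto U(s)u(t)$ has the same form.
\end{proof}

\begin{lemma}\label{le:finite}
Let $\fg=\fk\oplus\fp$ be a real reductive Lie algebra and $\fg_1$ a simple ideal. Let $H\in\fp$ or $H\in i\fk$, with $[H,\fg_1]\ne0$. Let $M$ be a complex $\fg$-module on which $H$ acts locally finitely, with eigenvalues of bounded real part. Then $\fg_1$ acts locally finitely on $M$.
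\end{lemma}

\begin{proof}
The operator $\ad H$ is diagonalizable with real eigenvalues. Let $S$ be the set of its eigenvectors in $\fg_1^\C$ with nonzero eigenvalue. The subalgebra generated by $S$ is a nonzero ideal stable under complex conjugation, so it is $\fg_1^\C$.

Each $X\in S$ shifts the generalized eigenspaces of $H$ in $M$ by a nonzero real number. Thus some power of $X$ is zero on $M$. Let $\mathcal N\supset S$ be the set of all elements of $\fg_1^\C$ that have a power equal to zero on $M$. For $X\in S$, the element $e^{t\ad X}Y$ acts on $M$ as $e^{tX}Ye^{-tX}$. So $\mathcal N$ is stable under $e^{t\ad X}$, and its span is stable under $\ad X$.

It follows that $\mathcal N$ spans $\fg_1^\C$. Now apply the Poincar\'e--Birkhoff--Witt theorem to a basis contained in $\mathcal N$.
\end{proof}

\section{Extension of Orbit Maps: Real Case}

\noindent
Let $(\pi,\cE)$ be a Banach representation of $G$ and let $\Omega$ be a domain. An \emph{extension of $v\in\cE$ over $\Omega$} is a real analytic map $\Phi:\wO\to\cE$ with
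\[
\Phi(1)=v,\qquad\Phi(gx)=\pi(g)\Phi(x)\quad(g\in G),
\]
whose right translates under $L_c$ span a finite dimensional space $\mathcal W$. Only $K$-finite analytic vectors can have an extension. In an admissible representation every $K$-finite vector is analytic.

Let $\sigma$ be the representation of $L_c$ on $\mathcal W$, and let $\hPhi(x)\in\Hom(\mathcal W,\cE)$ be evaluation at $x$. Then $\hPhi$ is analytic and
\begin{equation}\label{eq:equiv}
\hPhi(gxl)=\pi(g)\,\hPhi(x)\,\sigma(l)\qquad(g\in G,\ l\in L_c).
\end{equation}
Since $\Omega$ is connected, an analytic solution of \eqref{eq:equiv} that vanishes on a nonempty open set vanishes identically.

\subsection{Existence}\hfill

We use the real analytic form of Abels' slice theorem \cite{HHK}; see also \cite[\S8]{HS}.

\begin{theorem}[Heinzner--Huckleberry--Kutzschebauch]
If $G$ acts properly and analytically on a real analytic manifold $Y$, then there is a real analytic $G$-equivariant map $Y\to G/K$.
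\end{theorem}

\begin{proposition}\label{pr:exist}
Let $v$ be a $K$-finite analytic vector of a Banach representation.
\begin{enumerate}
\item $v$ has an extension over every proper domain.
\item $v$ has a right $N_\pm$-invariant extension over $\Xi^\pm$.
\item The orbit map of $v$ is the restriction of a $G$-equivariant analytic map $G_c\to\cE$, which in general is not $L_c$-finite.
\end{enumerate}
\end{proposition}

\begin{proof}
The polynomials in the matrix entries are dense in $C(K)$. So every finite dimensional representation of $K$ is a summand of the restriction of a finite dimensional representation $(\rho,\mathcal V)$ of $G_c$. We may therefore choose such a $\rho$, a $K$-map $T:\mathcal V\to\operatorname{span}\pi(K)v$, and $w\in\mathcal V$ with $Tw=v$. The image of $T$ consists of analytic vectors.

(1) Let $p:\Omega\to G/K$ be analytic and equivariant. Then $p(x_o)=\exp(Z)K$ with $Z\in\fp$ fixed by $K$. Such a $Z$ is central in $\fg$. Replacing $p$ by $\exp(-Z)p$, we may assume that $p(x_o)=K$. For $x\in\wO$ put
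\[
\Phi(x)=\pi(g)\,T\big(\rho(g^{-1}x)w\big),\qquad\text{where }gK=p(xx_o).
\]
This does not depend on the choice of $g$. Taking $g\in\exp\fp$ shows that $\Phi$ is analytic. It is equivariant and $\Phi(1)=v$. Its right translate by $l\in L_c$ is obtained by replacing $w$ with $\rho(l)w$.

(2) Put $\Phi(gnl)=\pi(g)T(\rho(l)w)$ for $g\in G$, $n\in N_\pm$, $l\in L_c$. This is well defined because $G\cap Q_\pm=K$. It is analytic because multiplication $G\times N_\pm\times L_c\to\wXi^\pm$ is a submersion.

(3) Repeat the construction of (1) with the proper $G$-space $G_c/K$ in place of $\Omega$.
\end{proof}

\subsection{The obstruction}\hfill

Let $\fg_1$ be a simple ideal of $\fg$, with analytic subgroup $G_1$. We call $\pi$ \emph{infinite along $\fg_1$} if $\cE$ has no nonzero finite dimensional $G_1$-invariant subspace.

\begin{lemma}\label{le:irred}
An infinite dimensional irreducible admissible representation is infinite along at least one simple ideal.
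\end{lemma}

\begin{proof}
Suppose that $\cE$ contains a finite dimensional irreducible representation $\rho$ of $G_1$. Consider the vectors all of whose matrix coefficients restrict on $G_1$ to linear combinations of those of $\rho$. They form a nonzero closed subspace. It is $G$-invariant because $G=G_1Z_G(G_1)$, so it is $\cE$. Hence every $G_1$-orbit spans a finite dimensional space.

The center of $G$ acts by scalars. If the above happens for every simple ideal, then every $G$-orbit spans a finite dimensional space, and $\dim\cE<\infty$.
\end{proof}

\begin{proposition}\label{pr:obstruct}
Let $\pi$ be infinite along $\fg_1$, and suppose that some $v\ne0$ has an extension over $\Omega$. Then $\Omega$ has no saddle $(H,z)$ with $[H,\fg_1]\ne0$. In particular $\Omega$ is $\fg_1$-proper.
\end{proposition}

\begin{proof}
Suppose that $(H,z)$ is such a saddle, and choose $u_\pm^0\in N_H^\pm$ with $u_\pm^0z\in\wO$. There are $\delta>0$ and a neighborhood of $(u_+^0,1,u_-^0)$ such that, for $(u_+,m,u_-)$ in this neighborhood, the curves \eqref{eq:curves} lie in $\wO$ for $|t|\le\delta$. The points $y(\delta)$ fill an open subset of $G_c$, because multiplication $N_H^+\times Z_{G_c}(H)\times N_H^-\to G_c$ is an open map. So we can fix the parameters with $\hPhi(y(\delta))\ne0$. By analyticity $\hPhi(y(t))\ne0$ for all small $t>0$.

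On $\Hom(\mathcal W,\cE)$ consider the one-parameter group
\[
U(s)T=\pi(\exp sH)\,T\,\sigma(\exp(-sH')).
\]
By \eqref{eq:relation} and \eqref{eq:equiv} we have $\hPhi(x(t))=U(\log t)\hPhi(y(t))$. Lemma \ref{le:periodic} gives a nonzero $T=\hPhi(y(t))$ whose $U$-orbit lies in the span of finitely many operators $T_i$. Then
\[
\pi(\exp sH)\,T(\mathcal W)\subset\sum_iT_i(\mathcal W)\qquad(s\in\R).
\]
The vectors in $T(\mathcal W)$ are smooth, by \eqref{eq:equiv}.

Let $M$ be the space of smooth vectors annihilated by some nonzero polynomial in $d\pi(H)$. We have just seen that $M\ne0$. It is a $\fg$-module, since $\ad H$ is diagonalizable. If $\|\pi(\exp sH)\|\le Ce^{N|s|}$, then each eigenvalue $\mu$ of $H$ on $M$ satisfies $|\operatorname{Re}\mu|\le N$.

By Lemma \ref{le:finite}, $M$ contains a nonzero finite dimensional $\fg_1$-submodule $M_0$. For $X\in\fg_1$ and $u\in M_0$, the curve $\pi(\exp(-sX))\,e^{s\,d\pi(X)|_{M_0}}u$ has derivative zero. So $M_0$ is $G_1$-invariant, which is a contradiction. The last assertion follows from Proposition \ref{pr:saddle}(1).
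\end{proof}

\begin{theorem}\label{th:main}
Let $(\pi,\cE)$ be a Banach representation of $G$ that is infinite along every simple ideal of $\fg$. Let $v\ne0$ be a $K$-finite analytic vector. For a domain $\Omega\subset G_c/L_c$ the following are equivalent:
\begin{enumerate}
\item $v$ has an extension over $\Omega$;
\item $G$ acts properly on $\Omega$;
\item $\Omega$ has no saddle.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by \eqref{eq:relation} and Proposition \ref{pr:saddle}. Proposition \ref{pr:exist} shows that (2) implies (1). If $\Omega$ is not proper, Proposition \ref{pr:saddle}(2) gives a saddle with $[H,\fg_1]\ne0$ for some simple ideal $\fg_1$. Then (1) fails by Proposition \ref{pr:obstruct}.
\end{proof}

Some hypothesis on $\pi$ is needed, since the vectors of a finite dimensional representation of $G_c$ extend over all of $\cX$. When $[\fg,\fg]$ is simple, Lemma \ref{le:irred} shows that the theorem applies to every infinite dimensional irreducible admissible representation.

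\subsection{Split-holomorphic extension}\hfill

The split-complex structure of $\cX$ has eigenspaces $\fn_\pm$ at $x_o$, and a function with split-complex values is a pair of ordinary functions. Accordingly, a \emph{split-holomorphic extension} of $v$ over $\Omega$ is a pair $(\Phi_+,\Phi_-)$ of extensions of $v$ such that $\Phi_\pm$ is annihilated by the left invariant vector fields from $\fn_\pm$.

\begin{theorem}\label{th:split}
Let $\pi$ be an infinite dimensional irreducible admissible Banach representation of $G$, and let $v\ne0$ be $K$-finite.
\begin{enumerate}
\item $v$ has an extension over $\Xi^\pm$, and over no domain strictly containing $\Xi^\pm$.
\item $v$ has a split-holomorphic extension over a domain $\Omega$ if and only if $\Omega\subset\Xi_M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Existence is Proposition \ref{pr:exist}(2). Maximality follows from Lemma \ref{le:irred}, Proposition \ref{pr:obstruct} and Theorem \ref{th:maximal}(1).

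(2) Propositions \ref{pr:exist}(2) and \ref{pr:crown} give a split-holomorphic extension over $\Xi_M$. Conversely, let $(\Phi_+,\Phi_-)$ be one over $\Omega$. For $g\in G$, $l\in L_c$ and $n\in N_-$ near $1$ we have
\[
\hPhi_-(gnl)=\pi(g)\,\hPhi_-(1)\,\sigma(l).
\]
Since $\hPhi_-(1)$ is a $K$-map, the right side defines an analytic solution of \eqref{eq:equiv} on all of $\wXi^-$.

Suppose that $\Omega\not\subset\Xi^-$, and take $\Omega_1$ from Lemma \ref{le:glue}. The two solutions agree near $1$, hence over the connected set $\Omega_1\cap\Xi^-$. Together they give an extension of $v$ over $\Xi^-\cup\Omega_1$, contrary to (1). So $\Omega\subset\Xi^-$, and in the same way $\Omega\subset\Xi^+$.
\end{proof}

\section{Extension of Matrix Coefficients: Complex Case}

\subsection{Notation}\hfill

In this section $G$ is any connected noncompact simple real form of a simply connected complex group $\GC$. Let $\fg=\fk\oplus\fp$, let $\fa\subset\fp$ be maximal abelian, and let $\Sigma=\Sigma(\fg,\fa)$. Domains are now taken in $\GC/\KC$. Their preimages in $\GC$ are connected. The crown is
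\[
\Xi=G\exp(i\omega)x_o,\qquad\omega=\{Y\in\fa\mid |\alpha(Y)|<\pi/2\text{ for all }\alpha\in\Sigma\}.
\]
It is semialgebraic, and it is the interior of its closure by \cite[Lemma 2.6]{Ma2}. If $G$ is Hermitian we are in the group case of \S1, with $\Xi=\Xi_M$, and we use the notation of that section.

Let $V$ be an irreducible Harish-Chandra module, with contragredient $V^\vee$. For $v\in V$ and $\lambda\in V^\vee$ write $m_{\lambda,v}(g)=\lambda(\pi(g)v)$. This does not depend on the globalization $\pi$. We call $V$ a \emph{highest}, resp.\ \emph{lowest, weight module} if $G$ is Hermitian and the eigenvalues of $H_0$ on $V$ are bounded above, resp.\ below. By Lemma \ref{le:finite} only finite dimensional modules are both. Put
\[
\Xi_V=\begin{cases}
\GC/\KC&\text{if }\dim V<\infty,\\
\Xi^+&\text{if $V$ is an infinite dimensional highest weight module},\\
\Xi^-&\text{if $V$ is an infinite dimensional lowest weight module},\\
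\Xi&\text{otherwise.}
\end{cases}
\]
Since $V$ and $V^\vee$ are irreducible, every $m_{\lambda,v}$ is obtained from any nonzero one by applying left and right invariant differential operators. So if one nonzero matrix coefficient extends holomorphically to $\wO$, then all of them do.

We quote three results. The first is \cite[Thm.~1.1]{KS2}.

\begin{theorem}[Kr\"otz--Stanton]\label{th:KS}
Let $(\pi,\cE)$ be a Banach globalization of $V$. The orbit map of each $v\in V$ extends to a holomorphic $G$-equivariant map $\wXi\to\cE$, written $x\mapsto\pi(x)v$.
\end{theorem}

It is stated there for Hilbert globalizations. The extension is then holomorphic with values in the smooth vectors. By the Casselman--Wallach theorem \cite{BK} these are the same for all Banach globalizations.

The second is the system of radial differential equations \cite[\S\S2--5]{CM}.

\begin{theorem}[Harish-Chandra, Casselman--Mili\v ci\'c]\label{th:CM}
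Fix a positive system $\Sigma^+$. Let $\mathcal R$ be the algebra generated by $1$ and the functions $a^{-\beta}$ and $(1-a^{-2\beta})^{-1}$, $\beta\in\Sigma^+$. For each matrix coefficient $m$ of $V$ there is a finite column $\Psi$ of derivatives along $A=\exp\fa$ of matrix coefficients of $V$, with the following properties. The function $m|_A$ is a linear combination of the entries of $\Psi$. For $H\in\fa$ one has $\partial_H\Psi=B_H\Psi$ on the positive chamber, where $B_H$ is a matrix over $\mathcal R$.
\end{theorem}

The third describes the generic boundary points of $\Xi$. Let $\alpha\in\Sigma$, with coroot $\alpha^\vee\in\fa$, and let $0\ne Z\in\fg_\alpha$. Identify $\mathfrak{su}(1,1)$ with the span of $Z$, $\theta Z$, $\alpha^\vee$ so that the Cartan involutions correspond and $e+f\mapsto\alpha^\vee$. We call the resulting $\kappa:\SL(2,\C)\to\GC$ an \emph{$\alpha$-homomorphism}. It maps $\SU(1,1)$ into $G$ and the diagonal matrices into $\KC$, and its image centralizes $\ker\alpha\subset\fa$. We call $Y\in\ker\alpha$ \emph{generic} if
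\[
\beta\big(Y+\tfrac\pi4\alpha^\vee\big)<\tfrac\pi2\qquad\text{for all }\beta\in\Sigma\setminus\{\alpha\}.
\]

\begin{theorem}[Fels--Huckleberry]\label{th:FH}
The $G$-orbits of the points
\[
\exp(iY)\,\kappa(\exp e)\,x_o,
\]
where $\alpha\in\Sigma$, $\kappa$ is an $\alpha$-homomorphism and $Y\in\ker\alpha$ is generic, form a dense subset of $\partial\Xi$.
\end{theorem}

See \cite[\S4]{FH} and \cite[\S2]{Ma2}, and for this form of the points \cite[\S3.1 and proof of Thm.~4.1]{Kr}. There they are written with $\exp(\pm iZ)$ in place of $\kappa(\exp e)$. The Basic Example gives the translation.

\begin{BasicExample} $\SU(1,1)$ -- continued\hfill

The crown $\SU(1,1)\exp\big(i(-\frac\pi4,\frac\pi4)(e+f)\big)x_o$ is the bidisc $|z|,|w|<1$. In particular it contains $\exp(ze)x_o$ for $|z|<1$. Its boundary has two relatively open orbits, through $\exp(e)x_o=(1,0)$ and $\exp(f)x_o=(0,1)$. These are the orbits of $\exp(\pm iZ)x_o$ for a normalized root vector $Z$. Conjugation by the matrix $e+f$ exchanges them, and it takes $\alpha$-homomorphisms to $\alpha$-homomorphisms.
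\end{BasicExample}

\subsection{Crossing the boundary of the crown}\hfill

We now show that crossing $\partial\Xi$ at one point forces a certain function of one variable to be a polynomial. For spherical functions, the use of $\KC$-invariance to enlarge the domain of holomorphy goes back to \cite[\S5]{KOS}.

\begin{proposition}\label{pr:cross}
Suppose that the matrix coefficients of $V$ extend holomorphically to $\wO$, for a domain $\Omega\supsetneq\Xi$. Then some nonzero element of $i\fk$ has eigenvalues on $V$ that are bounded above.
\end{proposition}

\begin{proof}
The domain $\Omega$ meets $\partial\Xi$, so it contains a point as in Theorem \ref{th:FH}. This remains true under small changes of $Y$ in $\ker\alpha$. We may therefore assume that $\beta(Y)\ne0$ for every root $\beta$ with $\beta(\alpha^\vee)=0$. By convexity and the reflection in $\alpha$, we have $Y+t\alpha^\vee\in\omega$ for $|t|<\pi/4$.

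Put $b=\exp(iY)$, which commutes with the image of $\kappa$, and let
\[
O=\{s\in\SL(2,\C)\mid b\,\kappa(s)\in\wO\}.
\]
This open set is invariant under $\SU(1,1)$ on the left and under diagonal matrices on the right. It contains $\exp(ze)$ for $|z|<1$ by the Basic Example. It contains $\exp e$, and hence $\exp(ze)$ for $|z|=1$. So there is $\varepsilon>0$ such that
\begin{equation}\label{eq:disc}
\exp(t(e+f))\exp(ze)\in O\qquad(t\in\R,\ |z|<1+\varepsilon).
\end{equation}

Fix a Banach globalization $\pi$ of $V$, and choose $N$ with $\|\pi(\exp t\alpha^\vee)\|\le Ce^{Nt}$ for $t\ge0$. Let $H=d\kappa(h)\in i\fk$. Its eigenvalues on $V$ are integers. Let $v\in V$ satisfy $Hv=nv$ with $n>N$. We show that $v=0$.

Take $\lambda\in V^\vee$ with $\lambda\circ H=n\lambda$, and put $\chi(s)=m_{\lambda,v}(b\kappa(s))$ for $s=(s_{ij})\in O$. Near the identity, $s_{11}^{-n}\chi(s)$ is locally invariant under diagonal matrices on both sides. Expanding in the coordinates $s_{11},s_{12},s_{21}$ gives
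\begin{equation}\label{eq:phi}
\chi(s)=s_{11}^n\,\varphi(s_{12}s_{21}),
\end{equation}
with $\varphi$ holomorphic near $0$.

\emph{The function $\varphi$ is entire.} The matrix in \eqref{eq:disc} has
\[
s_{11}=\cosh t,\qquad s_{12}s_{21}=\sinh t\cosh t\,(z+\tanh t).
\]
The choice $z=-\tanh t$, $t\ge0$, gives a path in $O$ starting at the identity, along which $s_{12}s_{21}=0$ and $s_{11}\ne0$. Both sides of \eqref{eq:phi} are holomorphic near this path, so they agree near it. Now fix $t>0$ and let $z$ vary in the disc $|z+\tanh t|<\varepsilon$. By \eqref{eq:disc}, formula \eqref{eq:phi} continues $\varphi$ to the disc of radius $\varepsilon\sinh t\cosh t$ about $0$. As $t$ is arbitrary, $\varphi$ is entire.

It follows that \eqref{eq:phi} holds for all the matrices \eqref{eq:disc} with $t\geq0$. For $z=0$ it reads
\begin{equation}\label{eq:psi}
\psi(t):=m_{\lambda,v}\big(\exp(iY+t\alpha^\vee)\big)=(\cosh t)^n\,\varphi(\sinh^2t)\qquad(t\ge0).
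\end{equation}

\emph{The function $\varphi$ is a polynomial.} Choose $\Sigma^+$ so that $\alpha^\vee$ is dominant. After clearing denominators, the system of Theorem \ref{th:CM} holds on $\exp(\fa+i\omega)$, by Theorem \ref{th:KS} and analytic continuation. Along $a=\exp(iY+t\alpha^\vee)$ it becomes an ordinary differential equation $\Psi'(t)=B(t)\Psi(t)$.

The matrix $B(t)$ is holomorphic and bounded for $\operatorname{Re}t\ge1$. Indeed, if $\beta(\alpha^\vee)>0$ then $|a^{-\beta}|\le e^{-1}$ there. If $\beta(\alpha^\vee)=0$ then $a^{-\beta}$ is constant, and $a^{-2\beta}\ne1$ because $0<|\beta(Y)|<\pi/2$.

By Gronwall's inequality, $\psi$ continues to $\operatorname{Re}t\ge1$ with $|\psi(t)|\le C'e^{C'|t|}$, and \eqref{eq:psi} persists there. The map $t\mapsto\sinh^2t$ takes the half strip $\operatorname{Re}t\ge1$, $|\operatorname{Im}t|\le\pi/2$ onto a neighborhood of infinity. On this half strip $|\sinh^2t|$ is comparable to $e^{2|t|}$. So $\varphi$ has polynomial growth, and it is a polynomial.

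\emph{Conclusion.} If $\varphi\ne0$, then \eqref{eq:psi} gives $|\psi(t)|\ge ce^{nt}$ for some $c>0$ and all large real $t$. On the other hand
\[
|\psi(t)|=\big|\lambda\big(\pi(\exp t\alpha^\vee)\,\pi(b)v\big)\big|\le C''e^{Nt}.
\]
As $n>N$, we conclude that $\varphi=0$. Thus $m_{\lambda,v}(b)=0$.

If $\lambda\circ H=n'\lambda$ with $n'\ne n$, then $m_{\lambda,v}(b)=0$ as well, because $b$ commutes with $\exp(i\R H)\subset K$. So $m_{\lambda,v}(b)=0$ for all $\lambda\in V^\vee$. Right invariant derivatives only change $\lambda$, so every $m_{\lambda,v}$ vanishes to infinite order at $b$. Hence all $m_{\lambda,v}$ are zero, and $v=0$.
\end{proof}

\begin{lemma}\label{le:semibounded}
Suppose that $0\ne H\in i\fk$ has eigenvalues on $V$ that are bounded above. Then $V$ is finite dimensional, or it is a highest or lowest weight module.
\end{lemma}

\begin{proof}
For a $K$-invariant inner product on $V$, the space $i\fk$ acts by Hermitian operators. So its elements that are bounded above form an $\Ad(K)$-invariant convex cone. This cone contains the convex hull $P$ of $\Ad(K)H$. The mean $\overline H=\int_K\Ad(k)H\,dk$ lies in the relative interior of $P$, and it is central in $\fk^\C$.

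If $\overline H\ne0$, then $G$ is Hermitian and $\overline H$ is a nonzero real multiple of $H_0$. So $V$ has a highest or a lowest weight. If $\overline H=0$, then $-\epsilon H\in P$ for some $\epsilon>0$. The eigenvalues of $H$ are then bounded, and $\dim V<\infty$ by Lemma \ref{le:finite}.
\end{proof}

\subsection{The largest domain of holomorphy}\hfill

\begin{lemma}\label{le:highest}
Let $V$ be an infinite dimensional highest weight module whose matrix coefficients extend holomorphically to $\wO$. Then $\Omega\subset\Xi^+$.
\end{lemma}

\begin{proof}
Let $V_0$ be an irreducible $K$-submodule of the top eigenspace of $H_0$, and let $P:V\to V_0$ be a $K$-equivariant projection. Then $\fn_+V_0=0$ and $P\fn_-V=0$. The entries of $M(g)=P\pi(g)|_{V_0}$ are matrix coefficients of $V$, so $M$ extends holomorphically to $\wO$. Near the identity,
\[
M(n_-kn_+)=k|_{V_0}\qquad(n_\pm\in N_\pm,\ k\in\KC).
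\]

The right side is a rational function on $\GC$, regular on the open cell $N_-Q_+$. It is not regular everywhere, for otherwise $V$ would be finite dimensional. Its polar set is therefore a nonempty hypersurface in the complement of the cell. Since $Q_+$ is a maximal parabolic subgroup, this complement is an irreducible hypersurface. So it equals the polar set, and $\wO\subset N_-Q_+$.

The image of $\Omega$ in $\GC/Q_+$ is thus a $G$-invariant open subset of $\fn_-$. On $\sum s_jF_j$ the element $\exp(tX_j)$ acts by
\[
s_j\longmapsto\frac{s_j\cosh t+\sinh t}{s_j\sinh t+\cosh t}.
\]
If $s_j$ is real with $|s_j|>1$, the point leaves $\fn_-$ at a finite value of $t$. Hence the image lies in $\overline{\cD_-}$. Being open, it lies in $\cD_-$. This means that $\Omega\subset\Xi^+$.
\end{proof}

\begin{theorem}\label{th:complex}
Let $(\pi,\cE)$ be an irreducible admissible Banach representation of $G$, with Harish-Chandra module $V$. Let $v\in V$ and $\lambda\in V^\vee$ be nonzero. For a domain $\Omega\subset\GC/\KC$ the following are equivalent:
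\begin{enumerate}
\item the orbit map $g\mapsto\pi(g)v$ extends holomorphically to $\wO$;
\item the matrix coefficient $m_{\lambda,v}$ extends holomorphically to $\wO$;
\item $\Omega\subset\Xi_V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2).

Assume (2). If $\dim V<\infty$ there is nothing to prove. For the other highest weight modules, (3) is Lemma \ref{le:highest}. The lowest weight case follows by replacing $H_0$ with $-H_0$. In the remaining case suppose that $\Omega\not\subset\Xi$, and take $\Omega_1$ from Lemma \ref{le:glue}. The continuations of $m_{\lambda,v}$ over $\Omega_1$ and over $\Xi$ agree over the connected intersection. So the matrix coefficients extend over $\Xi\cup\Omega_1\supsetneq\Xi$. This contradicts Proposition \ref{pr:cross} and Lemma \ref{le:semibounded}.

Assume (3). If $\Xi_V=\Xi$, then (1) is Theorem \ref{th:KS}. If $\dim V<\infty$, then $\pi$ extends to $\GC$. For a highest weight module we argue as in \cite{Kr}. The group $Q_+$ acts locally finitely on $V$, and $gq\mapsto\pi(g)(qv)$ is a well defined real analytic map on $\wXi^+=GQ_+$. Near the identity it agrees with the holomorphic extension of the orbit map. As $\wXi^+$ is connected, it is holomorphic everywhere. The lowest weight case is the same.
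\end{proof}

\end{document}
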